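\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Exact Cancellation of the Vacuum Stress-Energy Tensor\\ of a Vector Field in $(3+2)$ Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\noindent{\bf Abstract}
{\small
The Maxwell-Nordstr\"om field with two times, supplemented by a mass term $\frac12\kappa A^2$, is quantized in a Hilbert space with positive metric. All polarizations and all directions of oscillation in the time plane are retained, and all pure, translation-invariant Gaussian states are determined. In each of them the point-split stress-energy tensor equals $1-{\rm sgn}\,\kappa$ times that of one scalar field. The cancellation of ground-state energies proposed by Koci\'nski therefore fails at $\kappa=0$. For every $\kappa>0$, however, all fifteen components vanish identically, with no partner field and no subtraction. In the isotropic vacuum, the correlation functions of the field strength differ from the Maxwell-Nordstr\"om ones by $O(\kappa)$. At $\kappa=0$ we find the smallest enlargement of Koci\'nski's set of waves for which the whole tensor cancels. A field of integer spin in $(3+2)$ dimensions cancels its own vacuum tensor if and only if its spin is odd and its mass shell is spacelike.}

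\section{Introduction}

The Maxwell-Nordstr\"om equations \cite{Nordstrom} govern a five-component potential in flat space. If the fifth coordinate is a second time $u$, they admit electromagnetic waves, which oscillate in $t$, and gravitomagnetic waves, which oscillate in $u$. Koci\'nski \cite{Kocinski} quantized these two kinds of waves, holding the scalar field $G_0$ constant and restricting their relative polarization. He concluded that their ground-state contributions to $T_{44}$ cancel, and that the gravitomagnetic quanta have spin 1.

Zero-point energies are known to cancel when every field has a partner of opposite energy \cite{Pavsic1,Kaplan}, or when the metric on the space of fields has equally many positive and negative signs \cite{Pavsic2}. The count is unfavourable here. The potential has $3+2$ components, and a massless wave has $2+1$ polarizations \cite{Shnerb,Land}. Indeed, we will find that the cancellation stated in \cite{Kocinski} does not take place.

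We will show that a stronger cancellation can nevertheless be obtained from the five-potential alone. The relevant signature is that of the space orthogonal to the wave vector. On a spacelike mass shell it is $(2,2)$, however small the mass term is. Section 2 gives the stress-energy tensor of a plane wave. Section 3 determines all vacua and proves the main result. Section 4 treats the massless limit and the strictly massless field, and Section 5 treats arbitrary integer spin.

\section{The Stress-Energy Tensor of a Plane Wave}

We put $\hbar=c=\varepsilon_0=1$ and use real coordinates $(\vec x,x^4=t,x^5=u)$, with the metric $\eta={\rm diag}(1,1,1,-1,-1)$. With $F_{MN}=\partial_MA_N-\partial_NA_M$ and a real constant $\kappa$, the Lagrangian density, the field equation and the stress-energy tensor are
\begin{gather}
\Lambda=-\tfrac14F_{MN}F^{MN}+\tfrac12\kappa A_MA^M,\qquad
\partial^MF_{MN}+\kappa A_N=0,\label{lag}\\
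T_{MN}=F_{MP}F_N{}^P-\kappa A_MA_N+\eta_{MN}\Lambda .\label{T}
\end{gather}
The Maxwell-Nordstr\"om field is the case $\kappa=0$, and the usual Proca sign is $\kappa<0$. Writing $\vec B={\rm curl}\,\vec A$, $E_j=F_{j4}$, $G_j=F_{j5}$ and $G_0=F_{45}$, we have at $\kappa=0$
\begin{equation}
T_{44}=\tfrac12(\vec E^2+\vec B^2-\vec G^2-G_0^2),\label{T44}
\end{equation}
which is the energy density used in \cite{Kocinski}.

A wave $\epsilon\,e^{ik\cdot x}$ with real $k\ne0$ solves Eq.~(\ref{lag}) when $(k^2-\kappa)\epsilon=(k\cdot\epsilon)k$. Apart from pure gauge waves at $\kappa=0$, this means
\begin{equation}
k^2=\kappa,\qquad k\cdot\epsilon=0 .\label{shell}
\end{equation}
Let ${\cal E}_k$ be the space of complex vectors orthogonal to $k$, taken modulo $k$ when $\kappa=0$. It carries the nondegenerate Hermitian form
\[
h(\epsilon,\epsilon')=\eta^{MN}\bar\epsilon_M\epsilon'_N .
\]

We write $k=(\vec k,\omega n)$, where $\omega=(|\vec k|^2-\kappa)^{1/2}$ and $n=(\cos\theta,\sin\theta)$ is a direction in the time plane. Let $\hat k=\vec k/|\vec k|$, let $\vec e_1,\vec e_2$ be orthonormal vectors perpendicular to $\vec k$, and let $m=(-\sin\theta,\cos\theta)$. A basis of ${\cal E}_k$ is
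\begin{equation}
e_{1,2}=(\vec e_{1,2},0),\qquad e_3=(\vec 0,m),\qquad
e_4=|\kappa|^{-1/2}(\omega\hat k,|\vec k|n),\label{frame}
\end{equation}
where $e_4$ is omitted for $\kappa=0$. We have $h(e_\lambda,e_{\lambda'})=g_\lambda\delta_{\lambda\lambda'}$, with $g_1=g_2=1$, $g_3=-1$ and $g_4=-{\rm sgn}\,\kappa$. The signature of $h$ is therefore
\begin{equation}
\sigma=\sum_\lambda g_\lambda=1-{\rm sgn}\,\kappa .\label{sigma}
\end{equation}

Let $T_{MN}[A(x),A'(y)]$ be the symmetric bilinear form belonging to Eq.~(\ref{T}), with its two factors taken at different points. For $A=\epsilon e^{ik\cdot x}$ and $A'=\bar\epsilon e^{-ik\cdot y}$, Eq.~(\ref{shell}) gives
\[
F_{MP}F'_N{}^P=\big(k_Mk_N\,h(\epsilon,\epsilon)+\kappa\,\epsilon_M\bar\epsilon_N\big)e^{ik\cdot(x-y)} .
\]
The second term is removed by the second term of Eq.~(\ref{T}). The trace is $2\kappa h(\epsilon,\epsilon)e^{ik\cdot(x-y)}$, so the Lagrangian term vanishes. There remains
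\begin{equation}
T_{MN}[\epsilon e^{ik\cdot x},\bar\epsilon e^{-ik\cdot y}]
=k_Mk_N\,h(\epsilon,\epsilon)\,e^{ik\cdot(x-y)} .\label{mode}
\end{equation}

A gravitomagnetic wave has $\theta=\pi/2$, and hence $k_4=0$. Its mean contribution to $T_{44}$ is thus zero, rather than negative: in Eq.~(\ref{T44}) its $-\vec G^2$ is spent on its own $\vec B^2$. The same fact appears in Eq.~(36) of \cite{Kocinski}, where the coefficient for $\vec q\,'=\vec q$ vanishes. The negative sum in Eq.~(37) of that paper does not follow from it.

\section{The Quantization of the Complete Field}

We fix a unit vector $v$ in the time plane and put $\nu(k)=-v\cdot k$. Let ${\cal M}$ be the half of the shell on which $\nu>0$, with the measure
\begin{equation}
d\mu=\frac{\delta(k^2-\kappa)\,d^5k}{(2\pi)^4}
=\frac{d^4k_\parallel}{(2\pi)^4\,2\nu}
=\frac{d^3k\,d\theta}{2(2\pi)^4}.\label{mu}
\end{equation}
Here $k_\parallel$ is the part of $k$ orthogonal to $v$. In the last expression $|\vec k|^2>\kappa$, and $\theta$ runs over a half circle. The classical solutions are
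\begin{equation}
A(x)=\int_{\cal M}\big(a(k)e^{ik\cdot x}+\bar a(k)e^{-ik\cdot x}\big)\,d\mu,
\qquad a(k)\in{\cal E}_k .\label{A}
\end{equation}
All real wave vectors occur, except for the null set $\nu=0$. Exponentially growing solutions are left out. This is the constraint under which the Cauchy problem with two times is well posed \cite{Craig}, and it is needed for every value of $\kappa$.

The canonical momentum on a hyperplane $v\cdot x={\rm const}$ is $\pi^N=v^MF_M{}^N$. For smooth amplitudes of compact support we compute the symplectic form
\[
\Omega(A,A')=\int(A_N\pi'^N-A'_N\pi^N)\,d^4x .
\]
The integration pairs waves with equal or opposite $k_\parallel$. For the pair $\bar\epsilon e^{-ik\cdot x}$, $\epsilon'e^{ik\cdot x}$ the integrand is $-2i\nu h(\epsilon,\epsilon')$. For the pair $\epsilon e^{ik\cdot x}$, $\epsilon'e^{ik'\cdot x}$ it is proportional to
$(\epsilon\cdot k')(v\cdot\epsilon')-(\epsilon'\cdot k)(v\cdot\epsilon)$. This vanishes, because $k+k'=2\nu v$ and $\epsilon\cdot k=\epsilon'\cdot k'=0$. Hence
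\begin{equation}
\Omega(A,A')=2\,{\rm Im}\,H(a,a'),\qquad H(f,f')=\int_{\cal M}h(f,f')\,d\mu .\label{Omega}
\end{equation}
The smeared amplitudes $a(f)=H(f,a)$, with $f$ smooth and of compact support, must therefore obey the canonical relations
\begin{equation}
[a(f),a(f')^\dagger]=H(f,f'),\qquad [a(f),a(f')]=0 .\label{ccr}
\end{equation}

The energy is indefinite, so a vacuum cannot be singled out by minimizing it. We call a \emph{vacuum} any positive Gaussian (quasi-free) state of the algebra (\ref{ccr}) which has zero mean, is pure, and is invariant under the five translations. Its two-point function is required to be a distribution on ${\cal M}\times{\cal M}$ which gives tempered correlations of $F$, and also of $A$ if $\kappa\neq0$. We now find all such states.

A translation multiplies $f(k)$ by $e^{ik\cdot y}$. The distribution $\langle a(f)a(f')\rangle$ can then be supported only at $k+k'=0$. No such pair lies in ${\cal M}\times{\cal M}$, so it vanishes. The state is determined by
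\[
S(f,f')=\langle a(f)a(f')^\dagger+a(f')^\dagger a(f)\rangle ,
\]
and positivity gives $|H(f,f)|\le S(f,f)$. On the Hilbert space obtained by completion with respect to $S$, we consequently have $H(f,f')=S(f,Jf')$ with a self-adjoint contraction $J$. We use the standard criterion \cite{Manuceau,Kay}: a Gaussian state is pure if and only if the operator which represents the commutator in terms of the covariance, here $-iJ$, has square $-1$. Purity thus means $J^2=1$.

The translations act unitarily on this Hilbert space. Averaging them with the Fourier transform of a test function $\varphi$ gives multiplication by $\varphi(k)$. The spectral theorem therefore yields
\[
S(f,f')=\int_{\cal M}f^\dagger S(k)f'\,d\rho ,
\]
with a positive measure $\rho$ and non-negative matrices $S(k)$. By enlarging $\rho$ we can arrange that $d\mu=r(k)\,d\rho$. The operator $J$ commutes with the translations, so it acts at each $k$ separately, and
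\[
S(k)J(k)=r(k)\,h .
\]
On the set where $r=0$, the operator $J$ is zero. This is compatible with $J^2=1$ only if $S(k)=0$ almost everywhere on that set. We may thus take $\rho=\mu$ and $r=1$.

Since $h$ is nondegenerate, $S(k)$ is invertible. The condition $J(k)^2=1$ now says that the eigenvalues of $h$ relative to $S(k)$ are $\pm1$. There is therefore a measurable basis $e_\lambda(k)$ such that
\begin{equation}
e_\lambda^\dagger S(k)e_{\lambda'}=\delta_{\lambda\lambda'},\qquad
h(e_\lambda,e_{\lambda'})=g_\lambda\delta_{\lambda\lambda'},\qquad g_\lambda=\pm1 .\label{diag}
\end{equation}
This basis need not be that of Eq.~(\ref{frame}). By Sylvester's law of inertia, however, $\sum g_\lambda$ always has the value $\sigma$ of Eq.~(\ref{sigma}).

Expanding $a=\sum e_\lambda a_\lambda$, we obtain
\begin{equation}
\begin{split}
[a_\lambda(k),a^\dagger_{\lambda'}(k')]&=g_\lambda\delta_{\lambda\lambda'}\delta_\mu(k,k'),\\
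\langle\{a_\lambda(k),a^\dagger_{\lambda'}(k')\}\rangle&=\delta_{\lambda\lambda'}\delta_\mu(k,k'),
\end{split}\label{osc}
\end{equation}
where $\delta_\mu$ is the delta function for the measure $\mu$. Thus $a_\lambda$ is an annihilation operator if $g_\lambda=1$, and a creation operator if $g_\lambda=-1$. The quanta have positive norm and five-momentum $g_\lambda k$. Conversely, every measurable $h$-orthonormal basis with tempered correlations defines a Fock vacuum by this rule. The basis (\ref{frame}) is an example.

From Eqs.~(\ref{A}) and (\ref{osc}) we get
\[
\tfrac12\langle\{A_P(x),A_Q(y)\}\rangle
={\rm Re}\int_{\cal M}\sum_\lambda e_{\lambda P}\,\bar e_{\lambda Q}\,e^{ik\cdot(x-y)}d\mu .
\]
For $\kappa=0$ any representatives of the $e_\lambda$ may be used, since only $F$ enters $T_{MN}$. We order the operator products symmetrically and apply Eq.~(\ref{mode}) to each term. This gives the identity of tempered distributions
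\begin{equation}
\big\langle T_{MN}[A(x),A(y)]\big\rangle
=\frac{\sigma}{2(2\pi)^4}\int k_Mk_N\,e^{ik\cdot(x-y)}\,\delta(k^2-\kappa)\,d^5k .\label{main}
\end{equation}
With $\sigma=1$, the right side is the vacuum tensor of one real scalar field on the same shell. It is covariant under $SO(3,2)$, and it depends neither on $v$ nor on the vacuum.

If the field is smoothed by convolution with a real Schwartz function $\chi$, the integrand acquires the factor $|\hat\chi(k)|^2$, and we may put $x=y$. For $\sigma>0$ the component $T_{44}$ is then strictly positive, unless $\hat\chi$ vanishes on the shell. We have proved the main result.

\medskip
\noindent{\bf (A)} {\it In $(3+2)$ dimensions, and in every vacuum, the point-split stress-energy tensor of the field (\ref{lag}) is $1-{\rm sgn}\,\kappa$ times that of a scalar field. For every $\kappa>0$ all fifteen components vanish identically in $x-y$, and hence also for every momentum cutoff. For $\kappa\le0$ the energy does not cancel in any vacuum.}
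\medskip

The derivation of Eq.~(\ref{main}) holds with $p$ space and $q\geq1$ time dimensions, after the obvious change in the powers of $2\pi$. Then $\sigma=p-q-{\rm sgn}\,\kappa$. No value of $\kappa$ gives a cancellation in $(3+1)$ dimensions, or in Nordstr\"om's $(4+1)$ dimensions. With three space dimensions, two is the least number of times for which it occurs.

\section{The Maxwell-Nordstr\"om Limit}

We take the vacuum given by Eq.~(\ref{frame}) and let $0<\kappa\le1$. Let $F(f)=\int f^{MN}F_{MN}\,d^5x$, where $f$ is a real antisymmetric Schwartz tensor, and let $\hat f(k)=\int f e^{ik\cdot x}d^5x$. The coefficient of $a_\lambda$ in $F(f)$ is
\[
c^\kappa_\lambda(f;\vec k,\theta)=2i\,\hat f^{MN}(k)\,k_M\,e_{\lambda N},
\]
and we set it equal to zero for $|\vec k|^2\le\kappa$. By Eq.~(\ref{mu}), all these functions lie in one space $L^2(d^3k\,d\theta)$, which does not depend on $\kappa$. The two-point function is
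\begin{equation}
\langle F(f)F(f')\rangle_\kappa=\int\Big[\sum_{g_\lambda=1}c^\kappa_\lambda(f)\,\overline{c^\kappa_\lambda(f')}
+\sum_{g_\lambda=-1}\overline{c^\kappa_\lambda(f)}\,c^\kappa_\lambda(f')\Big]d\mu .\label{two}
\end{equation}

With $K=(\hat k,0)$ and $N=(\vec0,n)$ we have
\[
k\wedge e_4=\kappa^{-1/2}(|\vec k|^2-\omega^2)\,K\wedge N=\sqrt\kappa\,K\wedge N .
\]
Hence $\|c_4^\kappa\|=O(\sqrt\kappa)$, and the fourth wave contributes $O(\kappa)$ to Eq.~(\ref{two}).

The vectors $e_1,e_2,e_3$ do not depend on $\kappa$. For $|\vec k|^2>\kappa$ we have $0\le|\vec k|-\omega\le\kappa/|\vec k|$. The mean value theorem and the rapid decrease of $\hat f$ then give
\[
|c^\kappa_\lambda-c^0_\lambda|\le C\kappa\,|\vec k|^{-1}(1+|\vec k|)^{-2},\qquad\lambda\le3 .
\]
The right side has $L^2$ norm $O(\kappa)$. In the remaining ball, whose volume is $O(\kappa^{3/2})$, we have $|c^0_\lambda|\le C\sqrt\kappa$. Altogether $\|c^\kappa_\lambda-c^0_\lambda\|=O(\kappa)$, so Eq.~(\ref{two}) differs from its value at $\kappa=0$ by $O(\kappa)$. Wick's theorem extends this estimate to all products.

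\medskip
\noindent{\bf (B)} {\it In the vacuum (\ref{frame}), for all Schwartz tensors $f_1,\dots,f_l$,
\[
\langle F(f_1)\cdots F(f_l)\rangle_\kappa=\langle F(f_1)\cdots F(f_l)\rangle_0+O(\kappa)
\qquad(\kappa\downarrow0),
\]
while the vacuum stress-energy tensor is exactly zero for each $\kappa>0$.}
\medskip

The limit is discontinuous in $T_{MN}$. Since $\sqrt\kappa\,e_4\to k$, the fourth wave becomes a scalar wave of negative energy. It disappears from $\vec E,\vec B,\vec G,G_0$, but it keeps its share of the stress-energy tensor. The decoupling of the longitudinal wave is familiar from the four-dimensional Proca field \cite{Bass}.

At $\kappa=0$ itself, (A) excludes a cancellation for the complete field. One can still select certain waves and quantize them in a box of volume $V$, as is done in \cite{Kocinski}. We determine which selections cancel.

A \emph{family} consists of the waves with one fixed $\theta\in[0,\pi)$ and all $\vec k\ne0$ allowed in the box. A vector family has the polarizations $e_1,e_2$, and we give it the weight $w=2$. A scalar family has the polarization $e_3$ and the weight $w=-1$; its waves carry $G_0\ne0$. We take a finite, nonempty set of distinct families. Following \cite{Kocinski}, each wave is an independent oscillator in its own time, with amplitude $(2V|\vec k|)^{-1/2}$ and $\langle aa^\dagger+a^\dagger a\rangle=1$.

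Products of different waves have zero expectation, so the relative polarizations need no restriction. Let $\zeta(\vec k)\ge0$ be an even, rapidly decreasing cutoff which does not vanish for all allowed $\vec k$. Eq.~(\ref{mode}) gives
\[
\langle T_{MN}\rangle=\sum_jw_j\sum_{\vec k}\zeta(\vec k)\,\frac{k_Mk_N}{2V|\vec k|},
\qquad k=(\vec k,|\vec k|n_j).
\]
The mixed space-time components vanish, because $\zeta$ is even. The spatial components are proportional to $\sum w_j$. For $a,b=4,5$ we have
\[
\langle T_{ab}\rangle=W_0\sum_jw_j\,n_{ja}n_{jb},\qquad W_0=\frac1{2V}\sum_{\vec k}\zeta(\vec k)|\vec k|>0 .
\]
Separating the trace from the traceless part, we see that the whole tensor vanishes if and only if
\begin{equation}
\sum_jw_j=0,\qquad\sum_jw_j\,e^{2i\theta_j}=0 .\label{design}
\end{equation}

The field of \cite{Kocinski} consists of the vector families $\theta=0$ and $\theta=\pi/2$. It has $\langle T_{44}\rangle=\langle T_{55}\rangle=2W_0$, so the combination which cancels there is $T_{44}-T_{55}$.

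The first condition in Eq.~(\ref{design}) requires twice as many scalar families as vector families. One vector family is not enough, because two distinct unit complex numbers cannot have a sum of modulus 2. For the two vector families of \cite{Kocinski}, the four numbers $e^{2i\theta_j}$ of the scalar families must have sum zero. The quartic with these roots then has no cubic term. The inverses of the roots are their conjugates, so it has no linear term either. It is therefore even, and its roots form two opposite pairs. Conversely, any two opposite pairs have sum zero.

\medskip
\noindent{\bf (C)} {\it At $\kappa=0$, at least two vector and four scalar families are needed to cancel the vacuum tensor. The electromagnetic and gravitomagnetic families, together with four scalar families, cancel all fifteen components if and only if the scalar time directions form two orthogonal pairs. An example is $\theta=0,\pi/4,\pi/2,3\pi/4$.}

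\section{The Spin of the Quanta}

Let $\kappa\ge0$, and suppose that the vacuum is invariant under spatial rotations. Averaging $S(k)$ over $SO(3)$ changes it only on a null set, and makes it invariant under the rotations about $\vec k$. These rotations split ${\cal E}_k$ into two lines of helicity $\pm1$ and a subspace of helicity 0. The latter is spanned by $e_3$ and, if $\kappa>0$, by $e_4$. The three parts are mutually orthogonal for both $S(k)$ and $h$. The form $h$ is positive on the two lines and negative definite on the third part. Since $J(k)^2=1$, it follows that $S(k)=h$ on the lines and $S(k)=-h$ on the third part.

For given $v$, the vacuum (\ref{frame}) is thus the only isotropic one. The quanta with positive energy along $v$ have helicity $\pm1$, which agrees with the spin found in \cite{Kocinski}. Those with negative energy have helicity 0. The negative-energy one-particle space contains rotation-invariant vectors, and the positive-energy one contains none. No invertible map commuting with rotations can exchange the two spaces. The cancellation in (A) is therefore not due to an exchange of partner fields, such as the energy parity of \cite{Kaplan}.

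We next ask which other spins cancel. Let $\Lambda$ be an $SO(3,2)$-invariant Lagrangian with constant coefficients, quadratic in real tensor fields and their first derivatives. Its bilinear form defines a Hermitian matrix $D(k)$ by
\[
\Lambda[\bar\epsilon e^{-ik\cdot x},\epsilon'e^{ik\cdot x}]=\tfrac12\,\epsilon^\dagger D(k)\epsilon' ,
\]
and the plane waves obey $D(k)\epsilon=0$.

We say that $\Lambda$ describes spin $s$ if these waves exist only on a shell $k^2=\kappa$, and form there the symmetric traceless tensors of rank $s$ over ${\cal E}_k$. For $\kappa=0$ this is understood modulo gauge waves, which are the solutions that extend smoothly off the shell. This is the pattern of the Fierz-Pauli and Fronsdal fields \cite{Fierz,Fronsdal}.

We differentiate $D(k)\epsilon'(k)=0$ along the shell and multiply by $\epsilon^\dagger$, where $\epsilon$ is another solution. The result shows that $\epsilon^\dagger(\partial D/\partial k_M)\epsilon'$ is normal to the shell, so that
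\begin{equation}
\epsilon^\dagger\frac{\partial D}{\partial k_M}\epsilon'=-2k^Mh(\epsilon,\epsilon')\label{hgen}
\end{equation}
for a Hermitian form $h$. Differentiation across the shell shows in the same way that $h$ vanishes when either argument is a gauge wave. We assume that $h\ne0$, since otherwise there is no canonical structure to quantize.

The stabilizer of $k$ preserves $h$, and it acts irreducibly on the traceless tensors. By Schur's lemma, $h$ is a nonzero real multiple of the full contraction of $\bar\epsilon$ with $\epsilon'$. The connected group $SO_0(3,2)$ is transitive on each shell, so this multiple has one sign throughout.

On the pair of waves which defines $D(k)$, a derivative acts as $-ik$ on the first factor and as $ik$ on the second. The symplectic current and the canonical stress-energy tensor therefore have the values
\[
i\,\epsilon^\dagger\frac{\partial D}{\partial k_M}\epsilon'=-2ik^Mh(\epsilon,\epsilon'),\qquad
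-\tfrac12k_N\,\epsilon^\dagger\frac{\partial D}{\partial k_M}\epsilon'=k^Mk_Nh(\epsilon,\epsilon').
\]
A pair of waves which both have $\nu>0$ contributes nothing to the symplectic flux, because the flux is conserved and such a term would oscillate with frequency $2\nu$. Eqs.~(\ref{mode}) and (\ref{Omega}) thus hold again. The argument of Section 3 gives Eq.~(\ref{main}), with $\sigma$ the signature of the new form $h$. Total derivatives of bilinear expressions added to $T_{MN}$ have zero expectation in a translation-invariant state, and do not alter this result.

It remains to compute the signature $\sigma_s$ of the full contraction. Let $R$ be the reflection $e_\lambda\mapsto g_\lambda e_\lambda$ in the basis (\ref{frame}). The involution $R^{\otimes s}$ preserves the symmetric traceless tensors, and inserting it makes the contraction positive definite. Its trace on those tensors is therefore $\sigma_s$. A symmetric tensor of rank $s$ splits into a traceless one and a symmetric tensor of rank $s-2$, so that
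\begin{equation}
\sum_{s\ge0}\sigma_sz^s=\frac{1-z^2}{\prod_\lambda(1-g_\lambda z)}=
\begin{cases}
(1-z)^{-2},&\kappa<0,\\
(1-z)^{-1},&\kappa=0,\\
(1-z^2)^{-1},&\kappa>0.
\end{cases}
\end{equation}
Reading off the coefficients, we reach the following conclusion.

\medskip
\noindent{\bf (D)} {\it For a Lagrangian describing integer spin $s$ in $(3+2)$ dimensions, the vacuum tensor is $\pm\sigma_s$ times that of a scalar field, in every vacuum. Here $\sigma_s=s+1$ for $\kappa<0$, $\sigma_s=1$ for $\kappa=0$, and $\sigma_s=\frac12(1+(-1)^s)$ for $\kappa>0$. The tensor vanishes if and only if $\kappa>0$ and $s$ is odd.}
\medskip

In particular, no massless field of a single integer spin cancels, and spin 1 is the lowest spin for which a cancellation is possible.

\section{Conclusions}

Several ingredients of this work are due to others. The use of negative energies with positive norms, and the resulting count of positive minus negative oscillators, is found in Pav\v si\v c \cite{Pavsic1,Pavsic2}. The three polarizations of the five-dimensional gauge field were studied in \cite{Shnerb,Land}. A vector field accompanied by a scalar of opposite kinetic sign, which is the content of our limit $\kappa\downarrow0$, also occurs in supersymmetric multiplets with two times \cite{Gall}. For scalar fields with several times, Quiros \cite{Quiros} gave a cutoff estimate of the vacuum energy, and Chen, Hu and Mao \cite{Chen} developed a different quantization, with radial evolution in the time plane.

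The cancellations in \cite{Pavsic1,Kaplan,Pavsic2} are obtained by putting several fields together, or by using a reducible multiplet. To our knowledge, a cancellation within one irreducible field, in a space-time whose signature is not neutral, has not been noted before. Compared with the statement of \cite{Kocinski}, result (A) covers all polarizations and time directions, all components of the tensor, and all vacua. It holds already at separated points. Result (D) lists every integer spin for which the same happens.

The limits of these results should be kept in view. The cancellation for the complete field requires $\kappa>0$, and we have shown that it is impossible at $\kappa=0$. Result (C) avoids this obstruction only by selecting waves. The fields are free, their energy is unbounded below, and we make no claim about interactions. Finally, although Eq.~(\ref{main}) is covariant under $SO(3,2)$, the quantization is not. This agrees with the absence of unitary representations of finite nonzero spin when there are two times \cite{vanDam}.

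\end{document}
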